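# Completeness of Aut(B(m,n)) below exponent 1003, and splitting automorphisms of free Burnside groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atabekyan proved that for odd $n\ge1003$ the group $\mathrm{Inn}(B(m,n))$ is the only normal subgroup of $\mathrm{Aut}(B(m,n))$ that is free Burnside of exponent $n$. Hence $\mathrm{Aut}(B(m,n))$ is complete. We prove a stronger uniqueness theorem for all odd $n\ge557$, using the canonical forms of Atkarskaya, Rips and Tent. With the refinement of those forms by Matveeva, Miasnikov and Stepanov, the same proof covers all odd $n\ge449$. We also prove that every splitting automorphism of period $n$ of $B(m,n)$ is inner. This answers a question of S. V. Ivanov, previously settled for automorphisms of prime-power order.

## 1. Results

Let $B(m,n)$ be the free Burnside group of exponent $n$ and of finite or infinite rank $m\ge2$.

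### Previous results

The best results we know of are due to Atabekyan, following work of Olshanskii [Ol] and Cherepanov [Ch] for very large exponents. All of them require $n$ odd and $n\ge1003$.

* $\mathrm{Inn}(B(m,n))$ is the only normal subgroup of $\mathrm{Aut}(B(m,n))$ isomorphic to some $B(s,n)$, and $\mathrm{Aut}(B(m,n))$ is complete [At3].
* $\mathrm{Inn}(B(m,n))$ is maximal among the subgroups of $\mathrm{Aut}(B(m,n))$ whose elements have order at most $n$ [At1].
* An automorphism $\varphi$ is *splitting of period $n$* if $x\varphi(x)\cdots\varphi^{n-1}(x)=1$ for all $x$. Ivanov asked whether, for large odd $n$, all such automorphisms of $B(m,n)$ are inner [KN, 11.36(b)]. This is known when the order of $\varphi$ is a prime [At2] or a prime power [At4].

The bound 1003 comes from the simple quotients of $B(m,n)$ constructed by Adian and Lysenok. Our proof uses no such quotients.

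### New results

Fix an integer $\tau\ge10$ such that properties (C1)–(C5) of Section 2 hold for all odd $n\ge n_0:=36\tau+17$.

* By [ART] we may take $\tau=15$, so that $n_0=557$.
* By the recent preprint [MMS] we may take $\tau=12$, so that $n_0=449$.

**Theorem A.** *Let $n\ge n_0$ be odd and $B=B(m,n)$. Let $E\neq1$ be a subgroup of $\mathrm{Aut}(B)$ normalized by $\mathrm{Inn}(B)$.*

*(a) If $E$ has finite exponent $e$, then every element of $E$ has order less than $3e/n$ in $\mathrm{Out}(B)$. If moreover $e$ is odd and $e\le n$, then $E\le\mathrm{Inn}(B)$ and $e=n$.*

*(b) If $E$ is isomorphic to a free Burnside group of any rank and any odd exponent, then $E=\mathrm{Inn}(B)$.*

*Consequently $\mathrm{Aut}(B)$ is complete.*

Part (b) improves the main theorem of [At3] in three ways. The bound on $n$ is lower, $E$ need not be normal in $\mathrm{Aut}(B)$, and the exponent of $E$ is not prescribed. Theorem A follows from a rigidity theorem.

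**Theorem B.** *Let $n\ge n_0$ be odd and let $M\ne1$ be a normal subgroup of $B=B(m,n)$. Suppose that $\varphi\in\mathrm{Aut}(M)$ and $e\ge1$ satisfy*
$$x\,\varphi(x)\cdots\varphi^{e-1}(x)=1\quad\text{for all }x\in M.\tag{$*$}$$
*Then for some integer $d$ with $1\le d<3e/n$, the map $\varphi^d$ is conjugation by an element of $B$.*

**Corollary C.** *For odd $n\ge n_0$, every splitting automorphism of period $n$ of $B(m,n)$ is inner.*

Infiniteness of $B(m,n)$ has also been announced for odd $n\ge413$ and $n\ge377$ [MM]. These bounds correspond to $\tau=11$ and $\tau=10$. Our proofs apply to them provided (C1)–(C5) hold for those values, which we have not checked.

### Method

We substitute a long random product for $x$ in $(*)$. We arrange that each $\varphi^i(x)$ contains recognizable markers but no high power of a period of large rank. The whole product is trivial, so it must contain such a power. This power forces many of the $\varphi^i(x)$ to match along their markers, and the matching gives the conjugation.

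The random separators are in the spirit of Schottky-set arguments for random walks on hyperbolic spaces. The functions $d_Y$ below imitate the projection distances of Bestvina, Bromberg and Fujiwara. We use no results from those theories.

## 2. Canonical forms

Let $F$ be free on $x_1,\dots,x_m$, where $2\le m<\infty$. A word is *primitive* if it is nonempty, cyclically reduced and not a proper power. A word $W$ is *$a$-periodic* if it is a subword of a positive power of $a$. Its *measure* is then $|W|/|a|$.

We use the Fine–Wilf theorem [FW]: if $a,b$ are primitive and a word of length at least $|a|+|b|$ is both $a$-periodic and $b$-periodic, then $b$ is a cyclic shift of $a$.

Put $\kappa=n/2-5\tau-2$. Since $n\ge36\tau+17$, we have
$$\kappa>13\tau+6,\qquad \lfloor\kappa\rfloor-2\ge n/3 .$$

The construction in [ART] gives pairwise disjoint sets of primitive words, the *periods of rank* $r=1,2,\dots$. Each set is closed under cyclic shifts and inversion. Put
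$$G_r=F/\langle\!\langle a^n: a\text{ is a period of rank}\le r\rangle\!\rangle .$$
Then $B(m,n)$ is the direct limit of the groups $G_r$ [ART, §8]. The construction also gives sets $\mathrm{Can}_0\supseteq\mathrm{Can}_1\supseteq\cdots$, where $\mathrm{Can}_0$ is the set of reduced words, with the following properties.

**(C1)** Each $g\in G_r$ has exactly one representative $[g]_r$ in $\mathrm{Can}_r$, and $[g^{-1}]_r=[g]_r^{-1}$. No nonempty subword of $[g]_r$ is trivial in $G_r$.

**(C2)** If $W\in\mathrm{Can}_{r-1}$ has no $a$-periodic subword of measure greater than $\kappa$ with $a$ a period of rank $r$, then $W\in\mathrm{Can}_r$.

**(C3)** We have $[gh]_r=A'DB'$, where $A'$ is a prefix of $[g]_r$, $B'$ is a suffix of $[h]_r$, and $D$ contains no $a^\tau$ with $a$ a period of rank greater than $r$.

**(C4)** Let $a$ be primitive and not a period of rank at most $r$. If $L_1a^\tau R_1$ and $L_2a^\tau R_2$ lie in $\mathrm{Can}_r$, then $L_1a^jR_2\in\mathrm{Can}_r$ for all $j\ge\tau$.

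**(C5)** Let $a$ be a period of rank $r$. Then $a^\tau$ is a subword of a word in $\mathrm{Can}_{r-1}$. If a cyclic shift of $a$ contains $b^\tau$ with $b$ primitive, then $b$ is a period of rank less than $r$. If $r\ge4$, there is such a $b$ of rank $r-1$.

In [ART, §3], (C1) is given by IH 1 and IH 6–9, (C2) is IH 4, (C3) is part of IH 10, and (C4) is IH 11. Property (C5) is the definition of the relators in §4.3 together with Corollary 4.8.

Definition 3.6 of [ART] has a misprinted index. We state (C3) in the form used in [ART, Proposition 7.19]; see [MMS, §2.2]. The authors of [MMS] repair several steps of [ART] and establish the same hypotheses for $\tau=12$.

We record one consequence.

**(C5′)** If $a$ is a period, $b$ is primitive and $b^{\tau+1}$ is $a$-periodic, then $b$ is either a cyclic shift of $a$ or a period of smaller rank.

Indeed, if $b$ is not a cyclic shift of $a$, then Fine–Wilf gives $\tau|b|<|a|$, and (C5) applies.

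A word is *canonical* if it lies in every $\mathrm{Can}_r$. By (C1), distinct canonical words are distinct in $B(m,n)$, and no nonempty subword of a canonical word is trivial in $B(m,n)$.

## 3. Geometry in a fixed rank

Fix $r$, and call a period *high* if its rank exceeds $r$. A *run* in a word $W$ is an occurrence of an $a$-periodic subword, with a specified high period $a$. We write:

* $\|W\|_r$ for the largest measure of a run in $W$;
* $\nu_r(W)$ for the largest number of pairwise disjoint runs of measure $\tau$ in $W$.

We omit $r$ when it is clear. By (C2),
$$W\in\mathrm{Can}_r\ \text{ and }\ \|W\|_r\le\kappa\quad\Longrightarrow\quad W\text{ is canonical}.\tag{1}$$
By (C3),
$$\|[gh]\|<\|[g]\|+\|[h]\|+\tau,\qquad \nu([gh])\le\nu([g])+\nu([h])+2.\tag{2}$$

**Lemma 1.** *If $r\ge4$ and $g\in F$ has length at most $2^{r-4}$, then $[g]_r$ is canonical and $\|[g]_r\|_r<1$.*

*Proof.* We first show by induction on $s\ge3$ that if $|g|\le2^{s-3}$, then $[g]_s$ is canonical and $\|[g]_s\|_s<4$. For $s=3$ this follows from (C2).

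Let $|g|\le2^{s-2}$. Split $g$ into two halves and put $W=[g]_s$. By (2), $\|W\|_s<\tau+8$ and $\nu_s(W)\le2$. So $W$ is canonical by (1). By (C5), a run of measure at least 4 and rank at least $s+2$ would contain three disjoint runs of measure $\tau$ and rank greater than $s$. Hence $\|W\|_{s+1}<4$, which completes the induction.

By (C5) again, a run of measure at least 1 and rank greater than $r$ contains a run of measure at least $\tau/2\ge4$ and rank greater than $r-1$. Apply the previous statement with $s=r-1$. ∎

In particular, each $g\in B(m,n)$ has a unique canonical representative, which we denote by $\hat g$.

In the Cayley graph of $G_r$, let $[p,q]$ be the path from $p$ to $q$ labelled $[p^{-1}q]_r$. It is simple, and $[q,p]$ is its reverse.

An *axis* is a bi-infinite path labelled $\cdots aaa\cdots$ with $a$ high, regarded as unoriented. By (C5), (C4) and (C1), it is an embedded line. The word $a$ is primitive and is not a cyclic shift of $a^{-1}$. So the stabilizer of the axis is a conjugate of the infinite cyclic group $\langle a\rangle$.

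Two axes with periods $a,b$ coincide if they share a subpath of length $|a|+|b|$. If $|a|=|b|$, a common subpath of length $|a|$ suffices.

For an axis $Y$ with period $a$, let $d_Y(p,q)$ be the greatest length of a common subpath of $Y$ and $[p,q]$, divided by $|a|$. Thus $d_Y(p,q)\le\|[p^{-1}q]\|$.

**Lemma 2.**

*(a) For any vertices $p_0,\dots,p_j$ we have*
$$[p_0,p_j]=S_1D_1S_2\cdots D_{j-1}S_j,$$
*where $\|D_i\|<\tau$ and $S_i$ is empty or an oriented subpath of $[p_{i-1},p_i]$. Here $S_1$ is an initial subpath and $S_j$ is a terminal subpath. In particular,*
$$d_Y(p_0,p_j)\le\sum_{i}d_Y(p_{i-1},p_i)+(j-1)\tau .$$

*(b) Suppose that $[p,q]$ and $[p',q']$ contain the same oriented subpath $I$, labelled $a^\tau$ with $a$ high. Then $[p,q']$ follows $[p,q]$ up to the end of $I$ and follows $[p',q']$ afterwards.*

*Proof.* Part (a) follows from (C3) by induction. In (b), the spliced path has its label in $\mathrm{Can}_r$ by (C4). It therefore equals $[p,q']$ by (C1). ∎

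**Lemma 3.** *Suppose that the label of $[p,q]$ has $\nu_r\le\nu$. Then:*

*(a) at most $\nu^2$ axes satisfy $d_Y(p,q)\ge3\tau$;*

*(b) at most $2\nu$ axes of a given period length satisfy $d_Y(p,q)\ge\tau$;*

*(c) for high $a$, the word $a^\tau$ occurs at most $\tau\nu$ times in $[p,q]$.*

*Proof.* By the greedy algorithm for intervals, we can mark at most $\nu$ edges so that every run of measure $\tau$ contains a marked edge.

(a) A run of measure $3\tau$ has a marked edge in its first third and another in its last third. The subpath between them contains at least $\tau$ periods. By Fine–Wilf, this pair of edges determines the axis.

(b) Let the period length be $L$. A run of measure $\tau$ contains a subpath of length $L$ that begins or ends with a marked edge. This subpath determines the axis.

(c) Since $a$ is primitive, distinct occurrences start at least $|a|$ apart. So each marked edge lies in at most $\tau$ of them. ∎

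## 4. Periods of large rank in normal subgroups

Put $\beta=\tau+2$. For $i\ge1$, let $\operatorname{val}(i)$ be the largest $j$ such that $\beta^j$ divides $i$. Consider the infinite binary word whose $i$-th letter is $\operatorname{val}(i)\bmod2$, and let $w_j$ be its prefix of length $\beta^j$. Then $w_{j+1}$ is $w_j^{\beta}$ with its last letter changed. Moreover,
$$\text{a subword of $w_j$ with period $p$ has length less than }(2\tau+5)p.\tag{3}$$
Indeed, any $2\beta p$ consecutive integers include an $i$ with $\operatorname{val}(i)=\operatorname{val}(p)+1$. For this $i$ we have $\operatorname{val}(i+p)=\operatorname{val}(p)$, so the letters at $i$ and $i+p$ differ.

Write $w_j(U,V)$ for the result of substituting $U$ for 0 and $V$ for 1.

**Lemma 4.** *Let $U\ne V$ be words of equal length such that every $w_j(U,V)$ is a subword of a canonical word. Then the primitive root $b_j$ of $w_j(U,V)$ is a period of rank greater than $j$.*

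*Proof.* The word $b_j^{\tau+1}$ is a prefix of $w_{j+1}(U,V)$. If $b_j$ were not a period, then (C4), applied in every rank, would give a canonical word containing $b_j^n$. This is impossible, so $b_j$ is a period.

The word $w_{j+1}(U,V)$ is not a power of $b_j$, so its prefixes $b_j$ and $b_{j+1}$ have different lengths. By (C5′), $b_j$ has smaller rank than $b_{j+1}$. ∎

In the next two statements the rank of $B=B(m,n)$ may be infinite. Every finite subset of the basis generates a retract of $B$ that is free Burnside on that subset. Canonical forms are always taken over such a finite subset.

**Proposition 5.** *Let $1\ne M\trianglelefteq B$. There are words $u,v$ representing elements of $M$ with the following property. Over any finite subset of the basis containing their letters, and for all large $r$, the word $w_r(u,v)$ is equal in $G_r$ to a positive power of a period of rank greater than $r$.*

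*Proof.* Let the word $c$ represent a nontrivial element of $M$. Choose $j_0$ with $2^{j_0-4}\ge n|c|$, and let $a$ be the primitive root of $w_{j_0}(x_1,x_2)$. It is a positive word beginning with $x_1$. Put
$$g=a^{5\tau}c\,a^{-5\tau},\qquad u=gx_2gx_2^{-1},\qquad v=gx_2^{-1}gx_2 .$$
Now fix a finite subset of the basis containing $x_1$, $x_2$ and the letters of $c$.

By (3), (C2) and Lemma 4, $a$ is a period of some rank $\rho+1$ with $\rho\ge j_0$. We work in $G_\rho$. There $c\ne1$, and Lemma 1 gives $c^n=1$ and $\|[c]\|<1$. Let $Y$ be the axis obtained by reading powers of $a$ from the vertex 1. Its stabilizer is torsion-free, so $cY\ne Y$.

By (3) and (C2), the reduced words $a^\tau$ and $a^{-\tau}x_2^{\pm1}a^\tau$ are canonical. By (C4), $a^{5\tau}\in\mathrm{Can}_\rho$.

*The shape of $K=[g]_\rho$.* Apply Lemma 2(a) to the vertices $a^{-5\tau},1,c,ca^{-5\tau}$. This gives
$$K=K^+ZK^-,\qquad \|Z\|<2\tau+1,$$
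where $K^+$ is a prefix of $a^{5\tau}$ and $K^-$ is a suffix of $a^{-5\tau}$. Take $K^+$ and $K^-$ as long as possible. They cannot overlap, since one is positive and the other negative.

Next decompose $[a^{-5\tau},1]$ by Lemma 2(a) along the vertices $a^{-5\tau},ca^{-5\tau},c,1$. Each of the last two sides shares less than one period with $Y$. So $K^+$ has measure greater than $3\tau-2$. By symmetry, so does $K^-$.

Put $U=Kx_2Kx_2^{-1}$, $V=Kx_2^{-1}Kx_2$ and $W=w_j(U,V)K$. Then $W$ consists of *displayed* copies of $K$ joined by *connecting letters* $x_2^{\pm1}$. Gluing along $a^{\pm\tau}$ by (C4) shows that $W\in\mathrm{Can}_\rho$.

*Every occurrence of $K$ in $W$ is displayed.* The prefix $K^+$ of such an occurrence is positive, so it avoids every displayed $K^-$. It cannot lie in $Z$, because $3\tau-2>2\tau+1$. So it overlaps a displayed $K^+$. If the shift between the two were nonzero, then $K$ would have a period shorter than $K^+$ and would be a positive word. This is false.

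*The word $W$ is canonical.* By (1), it suffices to exclude a run of measure greater than $\kappa$. Suppose there is one, with period $b$.

If $b$ is a cyclic shift of $a$ or of $a^{-1}$, then the run lies in $x_2^{\pm1}K^+Z$ or in $ZK^-x_2^{\pm1}$. Its measure is then less than $7\tau+2$, a contradiction.

Otherwise, by (C5′), the run meets each displayed $K$ in measure less than $2(\tau+1)+(2\tau+1)=4\tau+3$. So it contains a whole displayed $K$, together with a translate of that copy by $\pm|b|$. Hence $|b|=t(|K|+1)$ for an integer $t\ge1$. The run then contains at least $13\tau t$ connecting letters, and their signs have period $t$. The odd-numbered connecting letters of $W$ spell $w_j$. So $w_j$ has a subword of period $t$ and length at least $6\tau t$, contradicting (3).

Lemma 4 now applies to $U,V$. Finally, $w_r(u,v)=w_r(U,V)$ in $G_r$ for all $r\ge\rho$. ∎

**Corollary 6.** *Every finite-index subgroup of $\langle u,v\rangle\le B$ has trivial centralizer in $B$. In particular, $\langle u,v\rangle$ is infinite and $C_B(M)=1$.*

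*Proof.* Let the word $f$ centralize such a subgroup, and work over a finite subset of the basis containing the letters of $f,u,v$. The preimage of the subgroup in $\langle u,v\rangle\le F$ has finite index, so it is finitely generated. For large $r$, therefore, $f$ commutes with this preimage in $G_r$, and $f^n=1$ in $G_r$. By Proposition 5, $f$ commutes in $G_r$ with some $b^t$, where $b$ is high and $t\ge1$.

Let $Y$ be the axis of $b$ through 1. By (C5) and (C4), there are words $L,R$ with $Lb^jR\in\mathrm{Can}_r$ for all $j\ge\tau$. For such $j$ divisible by $t$, Lemma 2(a) gives
$$j\le d_Y(L^{-1},fL^{-1})+d_Y(fL^{-1},fb^jR)+d_Y(b^jfR,b^jR)+2\tau .$$
The first and third terms are bounded independently of $j$. If $fY\ne Y$, the second is at most $|L|+|R|+1$, which is impossible for large $j$. So $fY=Y$ and $f\in\langle b\rangle$. Since $f^n=1$, we get $f=1$. ∎

## 5. The main argument

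Identity $(*)$ implies $\varphi^e=1$. To see this, compare its image under $\varphi$ with its cyclic permutation $\varphi(x)\cdots\varphi^{e-1}(x)\,x=1$.

**Proposition 7.** *Let $H\le B$ be a finitely generated subgroup containing the elements $u,v$ of Proposition 5. Let $\varphi\in\mathrm{Aut}(H)$ satisfy $(*)$ on $H$. Then every finite set $\Omega\subseteq H$ is covered by at most $3e^3$ sets of the form*
$$\{\omega\in H:\ \varphi^{i+d}(\omega)=c\,\varphi^i(\omega)\,c'\},\qquad c,c'\in B,\quad 1\le d<3e/n .\tag{4}$$

Since $H$ is finitely generated, we may assume that $B$ has finite rank. Fix a finite, symmetric, $\varphi$-invariant generating set $\Sigma$ of $H$ containing $u$ and $v$. Put
$$k=7\tau+2,\qquad N=45 .$$
We work in $G_r$ for a large $r$, to be chosen in Step 2. Canonical words $\hat g$ are read as elements of $G_r$.

### Step 1. An element carrying a marker

For large $r$ we have $\|\hat\sigma\|<1$ for all $\sigma\in\Sigma$, and the words $u,v$ equal $\hat u,\hat v$ in $G_r$. Let $R\le\infty$ be the least $\Sigma$-length of an element $g\in H$ with $\|\hat g\|\ge k$.

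If $|g|_\Sigma<R$ and $\sigma\in\Sigma$, then (2) gives $\|[\hat g\hat\sigma]\|<k+1+\tau<\kappa$. So $[\hat g\hat\sigma]=\widehat{g\sigma}$ by (1). By induction, whenever $g=\sigma_1\cdots\sigma_j$ with $\sigma_i\in\Sigma$ and $j\le R$, we have
$$\hat g=[\hat\sigma_1\cdots\hat\sigma_j],\qquad \nu(\hat g)\le2j .$$
The word $w_r(u,v)^n$ is trivial in $B$. By Proposition 5 it is nontrivial in $G_r$. Therefore
$$R<n(\tau+2)^r .$$

Choose $z\in H$ and $h\in\Sigma$ with $|z|_\Sigma=R-1$ and $\|\widehat{zh}\|\ge k$. Since $\varphi$ preserves $\Sigma$-length,
$$\|\widehat{\varphi^i(z)}\|<k\quad\text{and}\quad\nu(\widehat{\varphi^i(z)})\le2R\quad\text{for all }i.\tag{5}$$
Fix an occurrence of $a^k$, with $a$ high, in $[\hat z\hat h]=\widehat{zh}$. Its central subword $a^\tau$ is the *marker*. Within this occurrence there are $3\tau+1$ periods on each side of the marker.

### Step 2. A random product

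Let $\mathcal T$ be the $\Sigma$-ball of radius $2^{\lfloor r/2\rfloor}$ in $H$. Choose elements $y_{t,j}\in\mathcal T$ independently and uniformly, for $0\le t<N$ and $1\le j\le e$.

Call an integer *special* if it is congruent to 7 modulo 15. For $\omega\in\Omega$ put
$$g_t=z\,y_{t,1}\,\varphi(z)\,y_{t,2}\cdots y_{t,e-1}\,\varphi^{e-1}(z),\qquad
\eta_t=\begin{cases}y_{t,e}\,\omega&t\text{ special},\\ y_{t,e}&\text{otherwise}.\end{cases}$$
Extend the indexing by $g_{iN+t}=\varphi^i(g_t)$ and $\eta_{iN+t}=\varphi^i(\eta_t)$. Identity $(*)$, applied to $x=g_0\eta_0\cdots g_{N-1}\eta_{N-1}$, gives
$$g_0\eta_0\,g_1\eta_1\cdots g_{eN-1}\eta_{eN-1}=1\ \text{ in }B.\tag{6}$$
Also $g_{eN}=g_0$, factor by factor.

Expand $g_0\eta_0\cdots\eta_{eN-1}g_{eN}$ into its factors. We call the factors $\varphi^j(z)$ *blocks* and the factors between them *separators*. The $e$ blocks of $g_s$ form *packet $s$*.

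Replace every factor by its canonical word and read the product in $G_r$. Let block number $J$ go from the vertex $p_J$ to the vertex $q_J$. A *window* is a path $[p_S,q_T]$, with $S\le T$, such that the blocks $S,\dots,T$ lie in at most $N$ consecutive packets. The separators within a window are independent random elements. Each is uniform on a set of size $|\mathcal T|$.

For large $r$, Lemma 1 shows that every separator $\eta$ satisfies
$$\|\hat\eta\|<1,\qquad\|[\hat h^{-1}\hat\eta]\|<1.\tag{7}$$
By (2) and (5), every window has $\nu_r\le\nu:=2Ne(2R+2)$.

Each packet $s$ has exactly one block $\varphi^j(z)$ with $e\mid j$, its *marked block*. If this block has number $J$, then $[p_J,q_J\hat h]$ contains a copy $I_s$ of the marker. Let $Y_s$ be the axis of $I_s$, and let $o_s$ be its initial vertex. Then
$$o_s^{-1}o_{s+1}=\alpha_s\,\hat\eta_s\,\alpha'_s,\tag{8}$$
where $\alpha_s$ and $\alpha_s'$ depend neither on the variables $y_{t,e}$ nor on $\omega$.

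Let $Q(s,s')$ be the path $[p,q]$ from the start $p$ of packet $s$ to the end $q$ of packet $s'$.

**Claim.** *We can choose $r$ and the $y_{t,j}$ so that the following hold for every $\omega\in\Omega$.*

**(G1)** *Let $[p_S,q_T]$ be a window, let $S\le J<T$, and let $Y$ be an axis. If one of $d_Y(p_S,q_J)$ and $d_Y(p_{J+1},q_T)$ is at least $3\tau$, then the other is less than $\tau$.*

**(G2)** *Let $0\le f<eN$. Let $Q(s,s')$ be a window such that no integer in $[s,s')$ is congruent to $f$ modulo $N$. Then $Q(s,s')$ has no two occurrences of $a^\tau$ whose initial vertices $o,o'$ satisfy $o^{-1}o'=o_f^{-1}o_{f+1}$.*

*Proof.* Fix $\omega$ and one instance $S,J,T$ of (G1). Condition on all separators of the window except the separator $\eta$ following block $J$. Translate $[p_S,q_J]$ so that it ends at 1, and translate $[p_{J+1},q_T]$ so that it starts at 1. Both paths are now fixed.

By Lemma 3(a),(b), failure of (G1) implies $\hat\eta Y'=Y$ for one of at most $4\nu^3$ fixed pairs of axes $(Y,Y')$. For each pair, this confines $\hat\eta$ to a coset of a cyclic subgroup of $G_r$. So it confines $\eta$ to at most $n$ elements of $B$. The failure probability is therefore at most $4n\nu^3/|\mathcal T|$.

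For an instance of (G2), condition on all variables except $y_{t,e}$, where $t\equiv f\pmod N$. The label of the window is then fixed. By (8) and Lemma 3(c), the failure probability is at most $(\tau\nu)^2/|\mathcal T|$.

The number of instances depends only on $e$ and $|\Omega|$. Since $R<n(\tau+2)^r$, the total failure probability is at most $C^r/|\mathcal T|$, with $C$ independent of $r$.

By Corollary 6, $H$ is an infinite finitely generated torsion group, so it is not virtually nilpotent. By Gromov's theorem [Gr], it does not have polynomial growth. Hence $|\mathcal T|>C^r$ for arbitrarily large $r$. ∎

Fix such a choice. Until Step 5, fix $\omega$ as well.

### Step 3. The structure of the product

**Every window has $\|\cdot\|\le\kappa$.** Suppose that $d_Y(p_S,q_T)>\kappa$. Let $J\in[S,T]$ be the largest index such that $J=S$ or $d_Y(p_S,q_{J-1})<\tau$.

If $J<T$, then $d_Y(p_S,q_J)\ge\tau$. By Lemma 2(a) and (7),
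$$d_Y(p_S,q_J)+d_Y(p_{J+1},q_T)>\kappa-2\tau-1>6\tau .$$
So (G1) forces $d_Y(p_{J+1},q_T)<\tau$.

Now apply Lemma 2(a) to $p_S,q_{J-1},p_J,q_J,p_{J+1},q_T$, omitting the absent sides if $J=S$ or $J=T$. By (5) and (7),
$$d_Y(p_S,q_T)<\tau+1+k+1+\tau+4\tau=13\tau+4<\kappa .$$
This is a contradiction.

**Markers survive in windows.** Suppose that the blocks of the window $[p_S,q_T]$ include the marked block $J$ of packet $s$. Put $Y=Y_s$. We have $d_Y(p_J,q_J)\ge k-\tau-1\ge3\tau$. So (G1) gives
$$d_Y(p_S,q_{J-1})<\tau,\qquad d_Y(p_{J+1},q_T)<\tau\tag{9}$$
whenever these sides are present.

Decompose $[p_J,q_J\hat h]$ by Lemma 2(a) along
$$p_J,\ q_{J-1},\ p_S,\ q_T,\ p_{J+1},\ q_J\hat h,$$
omitting $q_{J-1}$ if $J=S$ and $p_{J+1}$ if $J=T$. By (7) and (9), the pieces preceding the piece of $[p_S,q_T]$ cover less than $3\tau+1$ periods of our occurrence of $a^k$. The same holds for the pieces following it. Hence $I_s$ is an oriented subpath of $[p_S,q_T]$.

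**Markers occur in order.** Write $Q(s,s+1)=[p_S,q_T]$, and let $J$ be the marked block of packet $s+1$. The window $[p_S,q_{J-1}]$ contains $I_s$. By Lemma 2(b), it agrees with $Q(s,s+1)$ up to the end of $I_s$. By (9), it does not contain $\tau$ consecutive periods of $Y_{s+1}$.

So $I_{s+1}$ starts later than $I_s$ on $Q(s,s+1)$, and $Y_s\ne Y_{s+1}$. In particular, the two markers overlap in less than one period.

**The whole path.** By induction and Lemma 2(b), $Q(s,s'+1)$ is obtained by splicing $Q(s,s')$ and $Q(s',s'+1)$ along $I_{s'}$. Consequently every $Q(s,s')$, whether or not it is a window, consists of:

* the part of $Q(s,s)$ before $o_s$;
* the parts of $Q(t,t+1)$ from $o_t$ to $o_{t+1}$, for $s\le t<s'$;
* the part of $Q(s',s')$ after $o_{s'}$.

Let $P=Q(0,eN)$ and $\ell=\tau|a|$. Identify the vertices of $P$ with their integer positions along $P$. Then $o_{t+1}-o_t>\ell/2$.

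Put $o_t=-\infty$ for $t<0$ and $o_t=+\infty$ for $t>eN$. Write $P\langle s,s'\rangle$ for the part of $P$ between $o_s$ and $o_{s'}+\ell$, and also for its label. It is a subpath of $Q(\max(s,0),\min(s',eN))$. For $0\le f<eN$, we call the interval $[o_f,o_{f+1}]$ of positions *cell $f$*.

By (6), the nonempty subword of $P$ from $o_0$ to $o_{eN}$ is trivial in $B$. So the label of $P$ is not canonical. By (1),
$$P\text{ contains a run }\mathcal R\text{ of measure greater than }\kappa .$$
This run lies in no window. It therefore contains some $P\langle s,s+N-2\rangle$ with $0\le s$ and $s+N-2\le eN$, which spans 43 consecutive cells.

### Step 4. Repeated subwords of $P$

**(R1)** *Let $0\le s<s'\le eN$. Suppose that the word $P\langle s,s'\rangle$ occurs in $P$ shifted by $\delta$ positions. Then there is a multiple $j$ of $N$, with $0\le s+j$ and $s'+j\le eN$, such that*
$$o_{t+j-1}<o_t+\delta<o_{t+j+1}\qquad(s\le t\le s').$$

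We call $j$ the *offset* of the occurrence. It is determined by any one of these inequalities.

*Proof.* Let $s\le t<s'$, and consider the interval $\Delta=[o_t+\delta,o_{t+1}+\delta]$.

The interval $\Delta$ meets the interior of some cell $f\equiv t\pmod N$. Otherwise $P\langle t,t+1\rangle$ would occur in a window excluded by (G2).

The interval $\Delta$ contains no cell $f'\not\equiv t\pmod N$. Otherwise $P\langle f',f'+1\rangle$ would occur in $Q(t,t+1)$, again contradicting (G2).

Write $f=t+j_t$. These two facts give
$$o_{t+j_t-1}<o_t+\delta<o_{t+j_t+1},\qquad o_{t+j_t}<o_{t+1}+\delta<o_{t+j_t+2}.$$
Comparing consecutive values of $t$ gives $|j_t-j_{t+1}|\le1$. The $j_t$ are multiples of $N$, so they are all equal. ∎

**(R2)** *In (R1), if $s'-s\ge4$, there is at most one occurrence with each offset.*

*Proof.* We may assume $s'=s+4$. Suppose that two shifts $\delta<\delta'$ have the same offset $j$, and put $q=\delta'-\delta$. By (R1),
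$$o_{s+2}+\delta'<o_{s+3+j}<o_{s+4}+\delta .$$
So $q<o_{s+4}-o_{s+2}$, and the word $P\langle s,s+4\rangle$ has period $q$.

Let $\varepsilon$ be the largest multiple of $q$ with $o_{s+1}+\varepsilon\le o_{s+4}$. Then $P\langle s,s+1\rangle$ occurs with shift $\varepsilon$, and
$$o_{s+2}<o_{s+1}+\varepsilon\le o_{s+4}.$$
By (R1), the offset of this occurrence lies strictly between 0 and 4. This is impossible for a multiple of $N$. ∎

For special $s\in[0,eN)$, put $V_s=P\langle s-5,s+6\rangle$. These subpaths are pairwise disjoint. By (R2), any other occurrence of the word $V_s$ has nonzero offset. By (R1), such an occurrence is disjoint from $V_s$.

Since $\mathcal R$ spans at least 43 consecutive cells, it contains two of the subpaths $V_s$. Take the shorter one, so that $|V_s|\le|\mathcal R|/2$. Let $p$ be the period length of $\mathcal R$. At least one of the translates of $V_s$ by $\pm p$ lies in $\mathcal R$. By the previous paragraph, $p\ge|V_s|$.

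Hence $\mathcal R$ contains at least $\lfloor\kappa\rfloor-1$ occurrences of $V_s$. By (R2), their offsets $j$ are distinct. Let $t\in[0,N)$ be the residue of $s$, and write $s+j=iN+t$, where $0\le i<e$. Two of the resulting values $i_1<i_2$ satisfy
$$1\le i_2-i_1\le\frac{e-1}{\lfloor\kappa\rfloor-2}<\frac{3e}{n}.$$
Choose one such triple $(s,i_1,i_2)$ and call it the *type* of $\omega$. There are $3e$ special indices $s$, so there are at most $3e^3$ types.

### Step 5. Varying $\omega$

Fix a type, and let $\omega$ range over the elements of $\Omega$ of that type. Let $i\in\{i_1,i_2\}$ and $s'=iN+t$. Consider the occurrence of $V_s$ with offset $s'-s$, and let $\delta$ be its shift. By (R1), in this occurrence:

* the copy of $P\langle s-5,s-1\rangle$ lies in $P\langle s'-6,s'\rangle$;
* the copy of $P\langle s+2,s+6\rangle$ lies in $P\langle s'+1,s'+7\rangle$.

Each of these four words is read between two markers in a window containing no $\eta_f$ with $f$ special. So none of the four depends on $\omega$.

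In each line, every occurrence of the first word inside the second has offset $s'-s$, by (R1). By (R2) there is only one such occurrence. Its position inside the second word is therefore also independent of $\omega$.

It follows that the subwords of $P$ from $o_{s-5}+\delta$ to $o_{s'}$, and from $o_{s'+1}$ to $o_{s+2}+\delta$, do not depend on $\omega$. By (8), the subword from $o_{s-5}+\delta$ to $o_{s+2}+\delta$ has value
$$\gamma_i\,\varphi^i(y_{t,e}\,\omega)\,\gamma_i'$$
in $B$, with $\gamma_i$ and $\gamma_i'$ independent of $\omega$.

For both $i=i_1$ and $i=i_2$, this subword is a copy of the subword from $o_{s-5}$ to $o_{s+2}$. Equating the two values gives
$$\varphi^{i_2}(\omega)=c\,\varphi^{i_1}(\omega)\,c',$$
with the same $c,c'$ for all $\omega$ of the given type. This proves Proposition 7. ∎

## 6. Proofs of the theorems

**Proof of Theorem B.** Take $u,v\in M$ from Proposition 5. Since $\varphi^e=1$, the group $M$ is the directed union of its finitely generated $\varphi$-invariant subgroups containing $u$ and $v$. Fix such a subgroup $H$.

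A set of the form (4) is either empty or a right coset of the subgroup
$$\{x\in H:\varphi^{i+d}(x)=c\,\varphi^i(x)\,c^{-1}\}.\tag{10}$$
We show that some subgroup (10) has finite index in $H$.

Exhaust $H$ by finite sets $\Omega_1\subseteq\Omega_2\subseteq\cdots$. By Proposition 7, $\Omega_l$ is covered by sets $C_{l,1},\dots,C_{l,3e^3}$ of the form (4). Pass to a subsequence such that, for each $j$, the indicator functions of $C_{l,j}$ converge pointwise to that of a set $C_j$. The sets $C_j$ cover $H$. Each is closed under $(x,y,z)\mapsto xy^{-1}z$, so it is empty or a coset.

By B. H. Neumann's lemma [Ne], a cover of a group by finitely many cosets includes a coset of a finite-index subgroup. So some $C_j$ equals $H_1g$ with $H_1$ of finite index. The subgroup $H_1$ has a finite generating set $x'_1,\dots,x'_t$. For large $l$, the set $C_{l,j}$ contains $g,x'_1g,\dots,x'_tg$. The corresponding subgroup (10) then contains $H_1$.

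Since $\varphi^i(H)=H$, we obtain $d<3e/n$ and $c\in B$ such that $\varphi^d(x)=cxc^{-1}$ for all $x$ in a finite-index normal subgroup $H_0$ of $H$. Let $g\in H$. Applying this equation to $x$ and to $gxg^{-1}$ shows that $g^{-1}c^{-1}\varphi^d(g)c$ centralizes $H_0$. By Corollary 6, this element is trivial. So $\varphi^d$ is conjugation by $c$ on all of $H$.

There are only finitely many possible values of $d$, so one value works for a cofinal family of subgroups $H$. The element $c$ does not depend on $H$, because $\langle u,v\rangle$ has trivial centralizer. Thus $\varphi^d$ is conjugation by $c$ on $M$. ∎

**Proof of Corollary C.** Apply Theorem B with $M=B$ and $e=n$. Then $\varphi$ or $\varphi^2$ is inner. Since $\varphi^n=1$ and $n$ is odd, $\varphi$ is inner. ∎

**Proof of Theorem A.** By Corollary 6, $B$ has trivial centre. Identify $B$ with $\mathrm{Inn}(B)$ inside $A=\mathrm{Aut}(B)$, so that $C_A(B)=1$.

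The subgroup $M=E\cap B$ is normal in $BE$ and contains $[E,B]\ne1$. By Corollary 6, $[C_A(M),B]\le C_B(M)=1$. Hence
$$C_A(M)=1.\tag{11}$$

(a) For $\varphi\in E$ and $x\in M$ we have $(x\varphi)^e=\varphi^e=1$, which gives $(*)$. By Theorem B, some $\varphi^d$ with $1\le d<3e/n$ agrees on $M$ with an inner automorphism. By (11), $\varphi^d$ is inner.

Now let $e\le n$ be odd. The order of $\varphi$ in $\mathrm{Out}(B)$ is odd and less than 3, so $E\le B$. Thus $e$ divides $n$. Also $1<3e/n$, and $n$ is odd, so $e=n$.

(b) Let $E\cong B(m',n')$ with $n'$ odd. By (11), $M$ is nonabelian, so $m'\ge2$. By (a), $n'<n$ is impossible. Hence $n'\ge n\ge n_0$.

By (11), $BE$ acts faithfully on $E$ by conjugation. This embeds $B$ in $\mathrm{Aut}(E)$ as a nontrivial subgroup of exponent $n\le n'$ that is normalized by $\mathrm{Inn}(E)$. Part (a), applied to $E$ in place of $B$, gives $B\le E$ and $n=n'$. Part (a), applied to $B$, now gives $E\le B$.

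Finally, (b) shows that $\mathrm{Inn}(B)$ is characteristic in $\mathrm{Aut}(B)$. Since $B$ has trivial centre, Burnside's criterion [Ro, §13.5] shows that $\mathrm{Aut}(B)$ is complete. ∎

## References

[ART] A. Atkarskaya, E. Rips, K. Tent, *The Burnside problem for odd exponents*, arXiv:2303.15997.

[At1] V. S. Atabekyan, *Normal automorphisms of free Burnside groups*, Izv. Math. 75 (2011), 223–237.

[At2] V. S. Atabekyan, *Splitting automorphisms of free Burnside groups*, Sb. Math. 204 (2013), 182–189.

[At3] V. S. Atabekyan, *The groups of automorphisms are complete for free Burnside groups of odd exponents $n\ge1003$*, Internat. J. Algebra Comput. 23 (2013). See also *Automorphism tower problem and semigroup of endomorphisms for free Burnside groups*, arXiv:1401.0177.

[At4] V. S. Atabekyan, *Splitting automorphisms of order $p^k$ of free Burnside groups are inner*, Math. Notes 95 (2014), 586–589.

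[Ch] E. A. Cherepanov, *Normal automorphisms of free Burnside groups of large odd exponents*, Internat. J. Algebra Comput. 16 (2006).

[FW] N. J. Fine, H. S. Wilf, *Uniqueness theorems for periodic functions*, Proc. Amer. Math. Soc. 16 (1965), 109–114.

[Gr] M. Gromov, *Groups of polynomial growth and expanding maps*, Publ. Math. IHÉS 53 (1981), 53–78.

[KN] E. I. Khukhro, V. D. Mazurov (eds.), *Unsolved problems in group theory. The Kourovka Notebook*, arXiv:1401.0300.

[MM] M. Matveeva, A. Miasnikov, *The free Burnside groups of odd exponent*, Parts II and III (outlines); see arXiv:2612.16724.

[MMS] M. Matveeva, A. Miasnikov, V. Stepanov, *The free Burnside groups of odd exponent I. Exponents at least 449: an outline of the proof*, arXiv:2612.09287, and the full version and Lean formalization cited there.

[Ne] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.

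[Ol] A. Yu. Olshanskii, *Self-normalization of free subgroups in the free Burnside groups*, in: Groups, Rings, Lie and Hopf Algebras, Kluwer, 2003.

[Ro] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.
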